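\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\n}{n_\gamma}
\newcommand{\p}{p_\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dv}{\nabla\cdot}
\newcommand{\one}{\mathbf 1}
\newcommand{\um}{\underline m}
\newcommand{\om}{\overline m}

\begin{document}
\title[Incompressible Limit with Non-Monotone Growth]{On the Incompressible Limit for a Tumour Growth Model with Convection and Non-Monotone Proliferation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
David and Schmidtchen derived the incompressible limit and the complementarity relation for a tissue growth model with a regular drift and a strictly decreasing growth rate $G$. We determine how much monotonicity is needed. If the saturated region has volume at most $V$, the limit equations hold for all drifts converging in $L^2$ and all solutions of bounded mass if and only if $\sup G'$ does not exceed the first Dirichlet eigenvalue of a ball of volume $V$. Above this threshold the pressure may oscillate in time, even for a fixed potential that is smooth in space. For Lipschitz drifts with continuous divergence, the limit nevertheless holds generically, with no restriction on $G'$.
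\end{abstract}
\maketitle

\section{Introduction}
A growing tissue can be described by a cell density or by the region it occupies. The incompressible limit leads from the first description to the second. We study it for the model
\begin{equation}\label{eq:n}
\partial_t\n-\dv(\n\nabla\p)-\dv(\n v)=\n G(\p),\qquad \p=\n^\gamma,
\end{equation}
in $Q_T=\R^d\times(0,T)$, $d\ge1$. Here $G$ is the growth rate and $v$ is a given vector field, typically the gradient $\nabla\Phi$ of a chemical concentration. The pressure formally solves
\begin{equation}\label{eq:p}
\partial_t\p=\gamma\p\big(\Delta\p+\dv v+G(\p)\big)+\nabla\p\cdot(\nabla\p+v).
\end{equation}
As $\gamma\to\infty$ one expects $0\le n_\infty\le1$, $p_\infty(1-n_\infty)=0$, the equation
\begin{equation}\label{eq:lim}
\partial_tn_\infty=\Delta p_\infty+\dv(n_\infty v)+n_\infty G(p_\infty),
\end{equation}
and the \emph{complementarity relation}
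\begin{equation}\label{eq:cr}
p_\infty\big(\Delta p_\infty+\dv v+G(p_\infty)\big)=0 .
\end{equation}
The pressure relaxes on the time scale $1/\gamma$. If $G$ decreases, the elliptic problem \eqref{eq:cr} leaves it a single state to relax to. Otherwise there may be several, and the pressure could switch between them ever faster. This paper is about when that happens.

\subsection{Historical Notes}
The limit with a decreasing growth rate was established by Perthame, Quir\'os and V\'azquez \cite{PQV}. Drifts were treated by viscosity methods in \cite{AKY,KPW}. Our starting point is the main theorem of David and Schmidtchen \cite[Theorem 1.1]{DS}, which gives Eqs.~\eqref{eq:lim} and \eqref{eq:cr} for $v=\nabla\Phi$. It assumes $G'<-\alpha<0$, $D^2\Phi\in L^\infty_\loc$, $\nabla\Delta\Phi\in L^{12/5}_\loc$, and bounds on $\partial_t\nabla\Phi$ and $\partial_t\Delta\Phi$. The initial data are compactly supported and of bounded variation, with bounded pressure and second-order bounds.

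\subsection{Recent Advances}
The regularity assumptions have since been lowered. Igbida \cite{Ig} treats Sobolev drifts with bounded divergence by $L^1$-methods. An energy argument developed in \cite{PX,LX,Ja,Da} gives strong convergence of the pressure gradient without second-order estimates. With it, Jacobs \cite{Ja} covers $v\in L^2$ with $\dv v\in L^\infty$, for bounded decreasing growth rates and data below one.

Non-monotone rates, which model Allee effects or the action of drugs, were studied for $v=0$ by Kim and Mellet \cite{KM}. They obtain the limit equations with the weak limit $g$ of $G(\p)$ in place of $G(p_\infty)$. They prove $g=G(p_\infty)$ when $G$ is linear or the solutions increase in time, and they leave open whether the pressure can oscillate. They also recall that the elliptic problem is well posed under an eigenvalue condition on the Lipschitz constant of $G$.

He, Li and Perthame \cite{HLP} apply the energy argument to a Newtonian drift, and point out that more general drifts controlled in $L^2$ can be handled. Their stated hypotheses do not include monotonicity of $G$, and they identify the reaction term by compensated compactness. That tool by itself yields $n_\infty g$, and Theorem~\ref{thm:sharp} below shows that $g$ can differ from $G(p_\infty)$ for general drifts. Our examples do not concern the Newtonian drift itself.

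\subsection{Our Contribution}
\begin{itemize}
\item We replace the monotonicity of $G$ by a Faber--Krahn condition, equality included. The drift is only square integrable, and nothing is asked of the initial data beyond a bound on the mass. For decreasing $G$ this is a modest extension of \cite{Ja,HLP}.
\item We prove that the condition is necessary for \emph{every} $G\in C^1$ that is bounded above. Thus the oscillations contemplated in \cite{KM} do occur in the presence of a drift.
\item Beyond the threshold, we prove that oscillations are non-generic for regular drifts, and in particular for $v=0$.
\end{itemize}

\subsection{Problem Setting and Main Results}
Throughout, $\gamma\ge2$ and
\begin{equation}\label{AG}\tag{A-$G$}
G\in C([0,\infty)),\qquad G_M:=\max(0,\sup G)<\infty .
\end{equation}
Given $v\in L^2(Q_T)$, a \emph{weak solution} is a distributional solution $0\le n\in L^\infty(0,T;L^1(\R^d))$ of Eq.~\eqref{eq:n} with $p=n^\gamma\in L^2_\loc(0,T;H^1(\R^d))$ and $pG(p)\in L^1_\loc(Q_T)$, which satisfies Eq.~\eqref{eq:p} as an inequality:
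\begin{equation}\label{eq:E}
\iint(\nabla p+v)\cdot\nabla(\varphi p)-\iint\varphi\,pG(p)\le\frac1\gamma\iint\Big(p\,\partial_t\varphi+\varphi\nabla p\cdot(\nabla p+v)\Big)
\end{equation}
for all $0\le\varphi\in C_c^\infty(Q_T)$. Such solutions exist. For Lipschitz coefficients they include the usual bounded, compactly supported ones, such as those of \cite{DS}; see Section~\ref{sec:apriori}. Relation \eqref{eq:cr} means that $\iint(\nabla p_\infty+v)\cdot\nabla(\varphi p_\infty)=\iint\varphi p_\infty G(p_\infty)$ for all test functions $\varphi$.

We consider weak solutions $\n$ with drifts $v_\gamma$ such that
\begin{gather}
v_\gamma\to v\quad\text{in }L^2(Q_T),\label{Av}\tag{A-$v$}\\
\|\n\|_{L^\infty(0,T;L^1(\R^d))}\le M.\label{An}\tag{A-$n$}
\end{gather}
No initial condition appears, so data exceeding one are allowed. Let $\Lambda(V)=\Lambda(1)V^{-2/d}$ be the first Dirichlet eigenvalue of $-\Delta$ on a ball of volume $V$. The Faber--Krahn inequality reads
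\begin{equation}\label{eq:FK}
\Lambda(V)\|u\|_{L^2}^2\le\|\nabla u\|_{L^2}^2\qquad\text{if }u\in H^1(\R^d),\quad|\{u\ne0\}|\le V.
\end{equation}

\begin{theorem}[Complementarity relation]\label{thm:main}
Assume \eqref{AG}, \eqref{Av} and \eqref{An}. Along a subsequence, $(\n,\p)$ converges weakly in $L^2_\loc(Q_T)$ to a pair with $0\le n_\infty\le1$ and $p_\infty(1-n_\infty)=0$. Let $V>0$ and $\kappa\ge0$ be such that
\[
|\{n_\infty(\cdot,t)=1\}|\le V\ \text{ for a.e. }t,\qquad s\mapsto G(s)-\kappa s\ \text{ is non-increasing}.
\]
\begin{enumerate}[(i)]
\item If $\kappa\le\Lambda(V)$, then Eqs.~\eqref{eq:lim} and \eqref{eq:cr} hold in $\mathcal D'(Q_T)$.
\item If $\kappa<\Lambda(V)$, then moreover $\p\to p_\infty$ and $\nabla\p\to\nabla p_\infty$ strongly in $L^2_\loc(Q_T)$.
\end{enumerate}
\end{theorem}

One may always take $V=M$. In particular, both conclusions hold for every non-increasing $G$.

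\begin{theorem}[Sharpness]\label{thm:sharp}
Let $V>0$.
\begin{enumerate}[(i)]
\item Let $G\in C^1$ satisfy \eqref{AG} and $\sup G'>\Lambda(V)$. There are $T>0$, uniformly bounded drifts $v_\gamma=\nabla\Phi_\gamma$, and weak solutions obeying \eqref{Av} and \eqref{An}, whose weak limit satisfies $|\{n_\infty(\cdot,t)=1\}|<V$ and violates both Eq.~\eqref{eq:lim} and Eq.~\eqref{eq:cr}.
\item Let $\kappa>\Lambda(V)$. There are a smooth bounded $G$ with $0\le G'\le\kappa$, numbers $R,T,\lambda_0>0$, a sequence $\gamma_k\to\infty$, and a single potential
\[
\Phi(x,t)=\beta(t)\xi(x),\qquad\beta\in L^\infty(0,T),\quad\xi\in C_c^\infty(\R^d),
\]
with the following property. For each $\lambda\in[0,\lambda_0]$, the solutions $n_{\gamma_k}$ with drift $\nabla\Phi$, growth rate $G+\lambda$ and initial pressure $((R+\lambda)^2-|x|^2)_+$ are supported in a ball of volume less than $V$, and every weak limit point violates Eqs.~\eqref{eq:lim} and \eqref{eq:cr} for $G+\lambda$.
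\end{enumerate}
\end{theorem}

For the last result we assume
\begin{equation}\label{Ar}\tag{A-reg}
\begin{gathered}
G\text{ is locally Lipschitz},\qquad v\in L^\infty(0,T;W^{1,\infty}(\R^d)),\\
v\text{ and }\dv v\text{ are continuous on }\R^d\times[0,T].
\end{gathered}
\end{equation}
We take uniformly bounded initial pressures $\p^{0,\lambda}$, $\lambda\in[0,1]$, supported in a common ball, such that
\begin{equation}\label{eq:nest}
\p^{0,\lambda}(\cdot+z)\le\p^{0,\mu}\qquad\text{whenever }|z|\le\mu-\lambda .
\end{equation}
The indicator functions of the $\lambda$-neighbourhoods of a bounded set are an example.

\begin{theorem}[Generic convergence]\label{thm:gen}
Assume \eqref{AG}, \eqref{Ar} and \eqref{eq:nest}. Let $(\n^\lambda,\p^\lambda)$ be the bounded, compactly supported solution with growth rate $G+\lambda$ and initial pressure $\p^{0,\lambda}$. Every sequence $\gamma\to\infty$ has a subsequence along which, for all but countably many $\lambda$, the pressures $\p^\lambda$ converge strongly in $L^2_\loc(0,T;H^1(\R^d))$, and every weak limit point of $(\n^\lambda,\p^\lambda)$ solves Eqs.~\eqref{eq:lim} and \eqref{eq:cr} for $G+\lambda$. If $v=0$, condition \eqref{eq:nest} is needed only for $z=0$, so the data may be independent of $\lambda$.
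\end{theorem}

The data in Theorem~\ref{thm:sharp}(ii) satisfy \eqref{eq:nest}, so continuity in time cannot be dropped from \eqref{Ar}. We do not know whether the exceptional set is needed for smooth drifts. For $v=0$, the question of \cite{KM} is therefore settled here only generically. Uniqueness of the limit is not claimed; it can fail for non-monotone $G$ \cite{KM}.

Section~\ref{sec:apriori} contains the estimates and the facts needed at fixed $\gamma$. The three theorems are proved in Sections~\ref{sec:limit}, \ref{sec:osc} and \ref{sec:gen}.

\section{A Priori Estimates}\label{sec:apriori}
Fix a smooth $\eta$ with $\one_{B_1}\le\eta\le\one_{B_2}$. We use cut-offs $\zeta=\tau(t)\eta(x/R)$, where $\tau\in C_c^\infty(0,T)$ and $0\le\tau\le1$.

\begin{lemma}[Uniform bounds]\label{lem:bounds}
Under \eqref{AG}, \eqref{Av} and \eqref{An},
\[
\int_0^T\tau^2\Big(\|\p\|_{H^1(\R^d)}^2+\|\p G(\p)\|_{L^1(\R^d)}\Big)\,dt\le C_\tau .
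\]
Moreover, $\n$ is bounded in $L^4_\loc(Q_T)$ and $(1+\n)G(\p)$ is locally equi-integrable.
\end{lemma}
\begin{proof}
We have $\min(\p,1)\le\n$ and $|\{\p(t)>1\}|\le M$. Applying Eq.~\eqref{eq:FK} to $(\p-1)_+$ gives
\[
\|\p(t)\|_{L^1}+\|\p(t)\|_{L^2}\le C(1+\|\nabla\p(t)\|_{L^2}).
\]
Take $\varphi=\zeta^2$ in Eq.~\eqref{eq:E} and let $R\to\infty$. By Fatou's lemma and Young's inequality,
\[
\iint\tau^2\Big(\tfrac14|\nabla\p|^2+\p(G_M-G(\p))\Big)\le\tfrac12\iint|v_\gamma|^2+\iint(G_M\tau^2+\tau|\tau'|)\p .
\]
The last term is at most $C_\tau+\frac18\iint\tau^2|\nabla\p|^2$, which proves the estimate. The other claims follow from $\n^4\le1+\p^2$ and, for every $k\ge1$,
\begin{equation}\label{eq:ui}
(1+\n)|G(\p)|\le C_k+2k^{-1/2}\p|G(\p)|.\qedhere
\end{equation}
\end{proof}

The next lemma is a variant of \cite[Lemma 5.1]{Li}.

\begin{lemma}[Products]\label{lem:prod}
Let $u_j\rightharpoonup u$ in $L^4_\loc$, with $\partial_tu_j=\dv J_j+f_j$ and $J_j,f_j$ bounded in $L^1_\loc$. Let $w_j\rightharpoonup w$ in $L^2_\loc$, with $\nabla w_j$ bounded in $L^2_\loc$. Then $u_jw_j\to uw$ in $\mathcal D'$.
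\end{lemma}
\begin{proof}
Let $\varrho_\eps$ be an even mollifier in space. Replacing $u_j$ by $\varrho_\eps\star u_j$ changes $\iint u_jw_j\varphi$ by $O(\eps)$, uniformly in $j$. For fixed $\eps$, the sequence $\varrho_\eps\star u_j$ is bounded in $W^{1,1}_\loc(Q_T)\cap L^4_\loc$, so it converges strongly in $L^2_\loc$. Let $j\to\infty$, then $\eps\to0$.
\end{proof}

The following facts are standard in nature. We prove them because our coefficients are rough. The comparison argument is Hilbert's duality method, as in \cite{PQV,DS}.

\begin{lemma}[Existence and comparison]\label{lem:wp}
Fix $\gamma$ and assume \eqref{AG}.
\begin{enumerate}[(i)]
\item For $v\in L^2(Q_T)$ and $0\le n^0\in L^1\cap L^\gamma(\R^d)$ there is a weak solution with initial datum $n^0$ and mass at most $e^{G_MT}\|n^0\|_{L^1}$.
\item On a flat torus, let $G$ be locally Lipschitz and $v\in L^\infty_tW^{1,\infty}_x$. Bounded non-negative distributional sub- and supersolutions with ordered initial data are ordered. For bounded data there is a unique bounded solution. It satisfies Eq.~\eqref{eq:E}, and it is the $L^1$-limit of the classical solutions obtained by mollifying $G$, $v$, $p^0$ and adding to $p^0$ a positive constant that tends to zero.
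\end{enumerate}
\end{lemma}
\begin{proof}
(i) On tori whose size tends to infinity, choose smooth $v_j\to v$ in $L^2$, smooth positive $n_j^0\to n^0$ in $L^1\cap L^\gamma$, and smooth bounded $G_j\le G_M$ converging to $G$ locally uniformly. The maximum principle keeps the density in a compact subset of $(0,\infty)$, so there are classical solutions $n_j$ \cite{LSU}. They obey the mass bound.

Integrating Eq.~\eqref{eq:p} and using Gronwall's lemma, we bound $p_j$ in $L^\infty_tL^1_x$, $\nabla p_j$ in $L^2$, and $p_jG_j(p_j)$ in $L^1$. By the Gagliardo--Nirenberg inequality, $p_j$ is locally bounded in $L^{2+2/d}$. Let $n$ be a weak limit of $n_j$; by convexity $n^\gamma\in L^2_\loc$. For $\varphi\ge0$, Lemma~\ref{lem:prod} gives
\[
\iint\varphi|n_j-n|^{\gamma+1}\le\iint\varphi(n_j-n)(p_j-n^\gamma)\to0 .
\]
Along a subsequence, $n_j$ and $p_j$ thus converge a.e.\ and in $L^2$ on bounded sets. We pass to the limit in Eq.~\eqref{eq:n} using Eq.~\eqref{eq:ui}, and in Eq.~\eqref{eq:E} using lower semicontinuity and Fatou's lemma.

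(ii) On a fixed torus the same construction applies, and the approximations are uniformly bounded. It remains to prove comparison. The derivative of $n(G(n^\gamma)-G(0))$ is $O(n^\gamma)$ on bounded sets. Hence the difference $u$ of a subsolution and a supersolution satisfies
\[
\partial_tu\le\Delta(au)+\dv(uv)+(G(0)+ae)u,\qquad u(0)\le0,
\]
where $a\ge0$ is the difference quotient of $\frac\gamma{\gamma+1}n^{\gamma+1}$, and $a,e$ are bounded. Take smooth, uniformly bounded $a_j\ge1/j$, $e_j$ and $v_j$ within $C/j$ of $a$, $e$ and $v$ in $L^2$, with $\nabla v_j$ uniformly bounded. For a test function $h\ge0$ solve
\[
\partial_t\psi+a_j(\Delta\psi+e_j\psi)-v_j\cdot\nabla\psi+G(0)\psi=-h,\qquad\psi(T)=0 .
\]
Then $0\le\psi\le C$. Multiply by $\Delta\psi$ and use $|\int v_j\cdot\nabla\psi\,\Delta\psi|\le C\int|\nabla\psi|^2$. Gronwall's lemma bounds $\nabla\psi$ and $\sqrt{a_j}\Delta\psi$ in $L^2$, uniformly in $j$. Therefore
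\[
\iint uh\le\iint u\big[(a-a_j)\Delta\psi+(ae-a_je_j)\psi-(v-v_j)\cdot\nabla\psi\big]\le Cj^{-1/2},
\]
and $u\le0$.
\end{proof}

Our barriers $P$ will be positive on a moving ball, smooth in space and Lipschitz in time there, and zero outside, with non-zero gradient on the boundary. Then $P^{1/\gamma}$ and its flux have integrable derivatives, so it suffices to check the inequality for Eq.~\eqref{eq:p} in $\{P>0\}$. Let
\begin{equation}\label{eq:bar}
\Pi=\om(t)\big(\rho(t)^2-|x|^2\big)_+,\qquad0<\om\le K,\qquad\rho'\ge2K\rho+\|v\|_\infty .
\end{equation}
Since $\partial_t\Pi-\nabla\Pi\cdot(\nabla\Pi+v)\ge\Pi\,\om'/\om$, this is a supersolution whenever
\begin{equation}\label{eq:barc}
\om'\ge\gamma\om\big(-2d\om+\dv v+G(\Pi)\big)\quad\text{in }\{\Pi>0\}.
\end{equation}
A large constant $\om=K$ is admissible, as in \cite[Lemma 2.1]{DS}. Now let $G$ be locally Lipschitz, $v\in L^\infty_tW^{1,\infty}_x(\R^d)$, and $p^0$ bounded with compact support. Cutting off $v$ far away and working on a large torus, we obtain a unique bounded, compactly supported solution on $\R^d$. It is a weak solution, and its pressure and support are bounded uniformly in $\gamma$.

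\section{The Incompressible Limit}\label{sec:limit}
In this section we assume \eqref{AG}, \eqref{Av} and \eqref{An}, and we drop the index $\infty$. By Lemma~\ref{lem:bounds}, along a subsequence,
\[
\n\rightharpoonup n\text{ in }L^4_\loc,\qquad\p\rightharpoonup p\text{ in }L^2_\loc(0,T;H^1(\R^d)),\qquad G(\p)\rightharpoonup g\text{ in }L^1_\loc .
\]
The next lemma extends \cite[Propositions 1.1 and 1.2]{KM} to our setting. The sign argument in its proof is that of \cite{Da,HLP}.

\begin{lemma}[Relaxed limit problem]\label{lem:relax}
We have $0\le n\le1$, $p(1-n)=0$, $pg\in L^1_\loc$, and, for all test functions $\varphi$,
\begin{equation}\label{eq:relax}
\partial_tn=\Delta p+\dv(nv)+ng,\qquad\iint(\nabla p+v)\cdot\nabla(\varphi p)=\iint\varphi pg .
\end{equation}
Hence Eqs.~\eqref{eq:lim} and \eqref{eq:cr} both hold if $g=G(p)$, and both fail if $g\ne G(p)$ on a subset of $\{p>0\}$ of positive measure.
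\end{lemma}
\begin{proof}
We use the elementary inequalities $(\n-1)_+\le\p/\gamma$ and $|\n-1|\p\le(1+\p^2)/\gamma$. The first gives $n\le1$. The second gives $\n\p\to p$ in $\mathcal D'$, so $np=p$ by Lemma~\ref{lem:prod}.

Put $S=\{n=1\}$. Since $|1-\n|=1-\n+2(\n-1)_+$, we have $\one_S(\n-1)\to0$ in $L^1_\loc$. Since $\p\ge0$ and $p=0$ off $S$, we also have
\begin{equation}\label{eq:off}
\one_{S^c}\,\p\to0\quad\text{in }L^1_\loc ,
\end{equation}
and so $g=G(0)$ off $S$. It follows that $(\n-1)(G(\p)-G(0))$ tends to zero locally in measure, and by equi-integrability in $L^1_\loc$. Thus $\n G(\p)\rightharpoonup g+(n-1)G(0)=ng$. As $\n\nabla\p=\frac\gamma{\gamma+1}\nabla(\n\p)$, the first equation follows.

Let $\varphi\ge0$ and $\psi=\varphi\min(p,k)$. Write $f^h(t)=\frac1h\int_t^{t+h}f$. For small $h$ of either sign,
\[
\iint\psi\,\frac{n(t+h)-n(t)}h=\iint\Big(\psi\,(ng)^h-\nabla\psi\cdot(\nabla p+nv)^h\Big).
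\]
Since $n(t)=1$ where $\psi(t)>0$, the left-hand side is non-positive for $h>0$ and non-negative for $h<0$. The right-hand side has a limit as $h\to0$, which must be zero. Both $\psi$ and $\nabla\psi$ vanish a.e.\ off $S$, so $\iint(\nabla p+v)\cdot\nabla\psi=\iint\psi g$. Let $k\to\infty$, using monotone convergence for $\psi(G_M-g)$.
\end{proof}

Next we compare the energy inequality with its limit, following \cite{PX,LX,Ja}. For $k\ge1$ set
\[
u_\gamma=\zeta(\p-p),\qquad q=\min(p,k),\qquad\mathcal D_\gamma=(G(\p)-G(q))(\p-q).
\]
Considering the cases $\p\le k$ and $\p>k$ separately, we see that
\begin{equation}\label{eq:D}
\mathcal D_\gamma\le C_k(1+\p).
\end{equation}
Below, $\delta_k$ denotes a quantity independent of $\gamma$ that tends to zero as $k\to\infty$ with $\zeta$ fixed.

\begin{lemma}[Energy defect]\label{lem:defect}
We have $\displaystyle\limsup_{\gamma\to\infty}\iint\big(|\nabla u_\gamma|^2-\zeta^2\mathcal D_\gamma\big)\le C_\tau R^{-2}+\delta_k$.
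\end{lemma}
\begin{proof}
Take $\varphi=\zeta^2$ in Eq.~\eqref{eq:E}, whose right-hand side tends to zero, and subtract the second identity in Eq.~\eqref{eq:relax}. The drift terms cancel in the limit by \eqref{Av}. So do the terms linear in $w=\p-p$. Since $\nabla w\cdot\nabla(\zeta^2w)=|\nabla u_\gamma|^2-w^2|\nabla\zeta|^2$, we get
\[
\limsup_{\gamma\to\infty}\iint\Big(|\nabla u_\gamma|^2-\zeta^2\big(\p G(\p)-pg\big)\Big)\le C_\tau R^{-2}.
\]
Finally, $\p G(\p)-pg-\mathcal D_\gamma=qG(\p)+G(q)(\p-q)-pg$ converges weakly in $L^1_\loc$ to $(G(q)-g)(p-q)$. This is at most $(G_M-g)(p-k)_+$, which tends to zero in $L^1_\loc$ as $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The point is that, for most times, $u_\gamma$ is almost supported in a set of volume $V$. By Eq.~\eqref{eq:off} there are positive $\eps_\gamma\to0$ with $\iint_{S^c}|u_\gamma|\le\eps_\gamma^3$. Define
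\[
I_\gamma=\Big\{t\in(0,T):\int_{\{n(t)<1\}}|u_\gamma(t)|\,dx\le\eps_\gamma^2\Big\}.
\]
The complement of $I_\gamma$ has measure at most $\eps_\gamma$, and $|\{|u_\gamma(t)|>\eps_\gamma\}|\le V+\eps_\gamma$ for a.e.\ $t\in I_\gamma$. Apply Eq.~\eqref{eq:FK} to $(|u_\gamma(t)|-\eps_\gamma)_+$. Since $u_\gamma$ is bounded in $L^2_tH^1_x$ with fixed compact support, and $\zeta(\p-q)=u_\gamma+\zeta(p-k)_+$, we obtain
\[
\int_{I_\gamma}\int\zeta^2(\p-q)^2\le\frac1{\Lambda(V)}\iint|\nabla u_\gamma|^2+\delta_k+o(1).
\]
Let $H(s)=\kappa s-G(s)$, which is non-decreasing. For $t\in I_\gamma$ we write
\[
\mathcal D_\gamma=\kappa(\p-q)^2-\mathcal E_\gamma,\qquad\mathcal E_\gamma=(H(\p)-H(q))(\p-q)\ge0 .
\]
By Eq.~\eqref{eq:D} and the $L^2$-bound on $\p$, the remaining times contribute at most $o(1)$ to $\iint\zeta^2\mathcal D_\gamma$. Lemma~\ref{lem:defect} now gives
\begin{equation}\label{eq:key}
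\limsup_{\gamma\to\infty}\bigg[\Big(1-\frac\kappa{\Lambda(V)}\Big)\iint|\nabla u_\gamma|^2+\int_{I_\gamma}\int\zeta^2\mathcal E_\gamma\bigg]\le C_\tau R^{-2}+\delta_k .
\end{equation}
Fix a compact set $\mathcal K\subset Q_T$, and choose $\tau$ so that $\zeta=1$ on $\mathcal K$ for large $R$.

(i) Both terms on the left of Eq.~\eqref{eq:key} are non-negative. On $\mathcal K\cap\{p\le k_0\}$ we have $q=p$ for $k\ge k_0$. Letting $k\to\infty$ and then $R\to\infty$, we find
\[
\iint_{\mathcal K\cap\{p\le k_0\}}\min\big(1,(H(\p)-H(p))(\p-p)\big)\to0
\]
for every $k_0$. As $H$ is continuous and monotone, $H(\p)\to H(p)$ locally in measure. By equi-integrability, the weak limit $\kappa p-g$ of $H(\p)$ equals $H(p)$. Thus $g=G(p)$, and Lemma~\ref{lem:relax} applies.

(ii) Here Eq.~\eqref{eq:key} gives $\limsup\iint|\nabla u_\gamma|^2\le CR^{-2}$ with $C$ independent of $R$. For $\eps>0$ and a.e.\ $t$ we have $|\{|u_\gamma(t)|>\eps\}|\le V+M\eps^{-1/\gamma}$. Apply Eq.~\eqref{eq:FK} to $(|u_\gamma|-\eps)_+$, and let $\gamma\to\infty$ and then $\eps\to0$. This gives $\limsup\iint u_\gamma^2\le CR^{-2}$. Since $u_\gamma=\p-p$ on $\mathcal K$, letting $R\to\infty$ finishes the proof.
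\end{proof}

\section{Oscillations of the Pressure}\label{sec:osc}
We write $\Lambda_R=\Lambda(|B_R|)=\Lambda_1/R^2$.

\subsection{Arbitrary Growth Rates}
We find two pressure profiles that solve the same elliptic problem, and let the solution alternate between them.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(i)]
\emph{Step 1: two profiles.} Pick $s_0>0$ with $G'(s_0)>\Lambda(V)$. Let $s\ge s_0$ be maximal such that $G$ is affine on $[s_0,s]$; it is finite by \eqref{AG}. Then $G'(s)=G'(s_0)$, and $G$ is not affine on any interval $[s,s+\eps]$. Fix $\eps$, $R_1$, $\kappa$ and $\theta\in(0,1)$ such that $|B_{R_1}|<V$, $G'\ge\kappa>\Lambda_{R_1}$ on $[s,s+\eps]$, and
\begin{equation}\label{eq:nonaff}
G(s+\theta\eps)\ne(1-\theta)G(s)+\theta G(s+\eps).
\end{equation}
For small $\delta>0$ let $\pi(y)=s\min(1,(1-|y|)/\delta)$. For $0\le R\le R_1$ let $w_R$ be the radial solution on $\overline B_1$ of the initial value problem
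\[
-\Delta w=R^2\big[G(\pi+\min(w_+,2\eps))-G(\pi)\big],\qquad w(0)=\eps,\quad\nabla w(0)=0 .
\]
The right-hand side is bounded and Lipschitz in $w$, uniformly in $\delta$. On $B_{1-\delta}$ it is non-negative as long as $w\le\eps$, and positive at the origin if $R>0$, so $w_R$ is radially non-increasing there. Consequently $w_R\le\eps+C\delta^2\le2\eps$ on $B_1$. Also $w_R\ge\eps/2$ on a ball independent of $\delta$.

Suppose that $w=w_{R_1}$ is non-negative. Testing with the positive first Dirichlet eigenfunction $\psi$ of $B_1$ gives
\[
R_1^2\kappa\int w\psi-C\delta\le\int(-\Delta w)\psi\le\Lambda_1\int w\psi .
\]
This is false for small $\delta$, which we now fix. Since $w_0\equiv\eps$, there is $R\in(0,R_1)$ with $\min w_R=0$. By uniqueness for the ordinary differential equation, $w_R$ has no double zero. Hence it is positive in $B_1$ and vanishes with negative slope on $\partial B_1$. Put $P(x)=\pi(x/R)$ and $W(x)=w_R(x/R)$, extended by zero outside $B_R$. Then
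\begin{equation}\label{eq:W}
0\le W\le CP,\qquad-\Delta W=G(P+W)-G(P)\quad\text{in }B_R .
\end{equation}

\emph{Step 2: the density.} The two profiles produce mass at different rates. A small motion of the free boundary will absorb the oscillating part of this production, and an unsaturated shell will absorb its mean. Set
\[
E(x)=\min\big(1,(3-|x|/R)_+\big),\qquad e=\int_{|x|>R}E,\qquad c=-\int_{B_R}\Delta W .
\]
Let $a$ solve $e(a'-G(0)a)=\int_{B_R}G(P)+c\theta$ with $a(0)=\frac12$. Choose $T$ so that $\frac13\le a\le\frac23$ on $[0,T]$.

Let $\chi_\gamma(t)$ be the square wave of period $\gamma^{-1/4}$ with values $0,1$ and mean $\theta$, mollified at scale $\gamma^{-1/2}$. Then $\chi_\gamma\rightharpoonup\theta$, $|\chi_\gamma'|\le C\sqrt\gamma$, and $\chi_\gamma\in\{0,1\}$ outside a set of measure $o(1)$. Define
\[
\omega_\gamma=\frac{c(\chi_\gamma-\theta)}{d|B_R|(1-a)},\qquad\ell_\gamma(t)=\exp\int_0^t\omega_\gamma ,
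\]
so that $\ell_\gamma\to1$ uniformly. For large $\gamma$, and a function $a_\gamma(t)\in[\frac14,\frac34]$ to be chosen, put
\[
P_\gamma=(P+\chi_\gamma W)(x/\ell_\gamma),\qquad Z_\gamma=(P_\gamma^{1/\gamma}-a_\gamma)_+,\qquad\n=a_\gamma E+Z_\gamma .
\]
Then $\p=\max(P_\gamma,(a_\gamma E)^\gamma)$. Differentiation gives
\begin{gather*}
\partial_t\n+\dv(\omega_\gamma xZ_\gamma)+f_\gamma=\n G(\p),\\
f_\gamma=\n G(\p)-d\omega_\gamma Z_\gamma-r_\gamma\one_{\{Z_\gamma>0\}}-a_\gamma'E\one_{\{Z_\gamma=0\}},
\end{gather*}
where $r_\gamma=\gamma^{-1}\chi_\gamma'P_\gamma^{1/\gamma-1}W(x/\ell_\gamma)=O(\gamma^{-1/2})$ by Eq.~\eqref{eq:W}.

We determine $a_\gamma$ by $a_\gamma(0)=\frac12$ and $\int f_\gamma\,dx=0$. Solved for $a_\gamma'$, this is an ordinary differential equation with uniformly bounded right-hand side. The right-hand side is continuous, because $\{P_\gamma(t)=a_\gamma^\gamma\}$ is a sphere. Peano's theorem gives a solution for as long as $a_\gamma\in[\frac14,\frac34]$.

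Uniformly over the times at which $\chi_\gamma\in\{0,1\}$, and locally uniformly in $|x|\ne R$, Eq.~\eqref{eq:W} yields
\begin{equation}\label{eq:f}
f_\gamma=o(1)+\begin{cases}G(P)-\chi_\gamma\Delta W-d\omega_\gamma(1-a_\gamma),&|x|<R,\\(G(0)a_\gamma-a_\gamma')E,&|x|>R.\end{cases}
\end{equation}
At those times the equation for $a_\gamma$ therefore reads
\[
e(a_\gamma'-G(0)a_\gamma)=\int_{B_R}G(P)+c\theta+c(\chi_\gamma-\theta)\frac{a_\gamma-a}{1-a}+o(1).
\]
By Gronwall's lemma, $a_\gamma$ exists on $[0,T]$ for large $\gamma$, and $a_\gamma\to a$ in $W^{1,1}(0,T)$.

\emph{Step 3: the drift.} As $f_\gamma$ is radial with zero mean, it is the divergence of
\[
Y_\gamma=\frac x{|x|^d}\int_0^{|x|}f_\gamma\,r^{d-1}dr=-\frac x{|x|^d}\int_{|x|}^\infty f_\gamma\,r^{d-1}dr .
\]
Since $|f_\gamma|\le CE$ and $E$ is radially non-increasing, $|Y_\gamma|\le CE\le C\n$. Define
\[
v_\gamma=-\nabla\p-\frac{\omega_\gamma xZ_\gamma+Y_\gamma}{\n}\quad\text{in }B_{3R},\qquad v_\gamma=0\quad\text{elsewhere}.
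\]
These fields are uniformly bounded and radial, hence gradients, and $\n$ solves Eq.~\eqref{eq:n} with drift $v_\gamma$. Since $\n$ is Lipschitz, we may test with $\varphi\n^{\gamma-1}$, which gives Eq.~\eqref{eq:E} with equality.

Let $Y$ be the bounded radial field with $\dv Y=G(P)$ in $B_R$. By Eq.~\eqref{eq:f}, in measure on $B_R\times(0,T)$,
\[
\n\to1,\qquad\omega_\gamma xZ_\gamma+Y_\gamma=Y-\chi_\gamma\nabla W+o(1),\qquad\nabla\p=\nabla P+\chi_\gamma\nabla W+o(1).
\]
The oscillations cancel, and $v_\gamma\to-\nabla P-Y$ there. For $R<|x|<3R$ we have $\nabla\p\to0$, $Z_\gamma\to0$ and $\n\to aE$, while $Y_\gamma$ converges in measure by its second formula. Hence \eqref{Av} holds, and \eqref{An} is clear.

In the limit, $\{n_\infty(t)=1\}=B_R$, $p_\infty=P+\theta W$ and $g=(1-\theta)G(P)+\theta G(P+W)$. By Eq.~\eqref{eq:nonaff}, $g\ne G(p_\infty)$ near $x=0$. Lemma~\ref{lem:relax} concludes the proof.
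\end{proof}

\subsection{A Single Potential}
We now trap the pressure between two barriers whose amplitudes solve scalar equations. Short pulses in the potential will switch these amplitudes between a low and a high state.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(ii)]
\emph{Step 1: the growth rate.} Choose $R<R_1<R_2$ with $\Lambda_R<\kappa$ and $|B_{R_2}|<V$. Let $\psi$ be the positive first eigenfunction of $B_R$. For small $\eps>0$, the function $\phi=\psi-\eps(R^2-|x|^2)$ is comparable to $R^2-|x|^2$ in $B_R$, and
\[
\Delta\phi+\kappa\phi=(\kappa-\Lambda_R)\psi-\kappa\eps(R^2-|x|^2)+2d\eps\ge2d\eps .
\]
Normalise so that $\max\phi=1$, and extend $\phi$ by zero. There are $c>0$, a compact neighbourhood $\mathcal L$ of $1$ and a ball $\mathcal B$ such that, for all $\ell\in\mathcal L$,
\[
\ell^{-2}\Delta\phi+\kappa\phi\ge c\ \text{ in }B_R,\qquad\ell R\le R_2,\qquad\phi(\cdot/\ell)\ge\tfrac12\ \text{ on }\mathcal B .
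\]
Let $A=\max(12,2\kappa/c)$. Take a smooth bounded $G$ with $0\le G'\le\kappa$, $G=0$ on $[0,1]$, and $G(s)\ge\kappa(s-2)$ for $s\le A$. Put $m_1=1/(4R_2^2)$, $\beta_0=dm_1$ and $\lambda_0=\min(\beta_0,R_1-R)$. Define the Lipschitz functions
\[
f(m)=\inf_{y\in B_R,\ \ell\in\mathcal L}\big[m\ell^{-2}\Delta\phi(y)+G(m\phi(y))\big],\qquad F(m)=-2dm+\beta_0+G(R_2^2m).
\]
For some $C_0>0$ they satisfy
\begin{equation}\label{eq:fF}
-C_0m\le f(m)\le G_M,\qquad f(A)\ge cA-2\kappa\ge0,\qquad\beta_0+F(m_1)=0 .
\end{equation}

\emph{Step 2: the barriers.} Let $\bar\beta=\max(2C_0A,\beta_0+G_M)$ and $K=\max(1,\bar\beta/d)$. Fix $m_0\in(0,A)$ with $C_0m_0\le\beta_0/2$ and $m_0\phi\le(R^2-|x|^2)_+$. For measurable $\beta$ with $|\beta|\le\bar\beta$, solve
\begin{equation}\label{eq:ode}
\um'=\gamma\um\big(\beta+f(\um)\big),\quad\um(0)=m_0,\qquad\quad\om'=\gamma\om\big(\beta+F(\om)\big),\quad\om(0)=1 .
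\end{equation}
Since $\bar\beta+F(K)\le0$, we have $\om\le K$. Take $\xi\in C_c^\infty(\R^d)$ equal to $|x|^2/(2d)$ on $B_{R_2}$, and set $\Phi=\beta\xi$. Let $\ell(t)=\exp(-\frac1d\int_0^t\beta)$, and let $\rho'=2K\rho+\bar\beta\|\nabla\xi\|_\infty$ with $\rho(0)=R_1$. Fix $T$, independent of $\beta$, so small that $\rho(T)\le R_2$ and $\ell(t)\in\mathcal L$ on $[0,T]$. For every $\lambda\in[0,\lambda_0]$ we claim that
\begin{equation}\label{eq:trap}
\um(t)\,\phi(x/\ell(t))\le\p(x,t)\le\om(t)\big(\rho(t)^2-|x|^2\big)_+ .
\end{equation}
This holds at $t=0$. The right-hand side is a supersolution by Eq.~\eqref{eq:barc}. The left-hand side, call it $P$, satisfies in its positivity set
\[
\partial_tP-\nabla P\cdot\nabla\Phi=\gamma P(\beta+f(\um))\le\gamma P(\Delta P+\Delta\Phi+G(P)),
\]
so it is a subsolution. Lemma~\ref{lem:wp} proves the claim.

\emph{Step 3: pulses.} An \emph{up block} is an interval on which $\beta=\bar\beta$. A \emph{down block} is an interval on which $\beta$ equals first $-\bar\beta$ and then $\beta_0$, in such proportions that its mean is $\beta_0/2$. Suppose that $\beta=\beta_0$ outside finitely many non-overlapping blocks. Equations \eqref{eq:fF} and \eqref{eq:ode} have three consequences.
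\begin{enumerate}[(a)]
\item If $t$ is not interior to a down block, then $\um(t)\ge m_0$. Indeed, $(\log\um)'\ge\gamma(\beta-\beta_0/2)$ while $\um\le m_0$, and $\int_s^t(\beta-\beta_0/2)\ge0$ for all $s\le t$.
\item In an up block, $\um'\ge\gamma\bar\beta\um/2$ while $\um\le A$. By (a), for large $\gamma$ we have $\um\ge A$ at the end of the block. This persists until the next down block.
\item While $\beta=-\bar\beta$, we have $\om'\le-2d\gamma\om^2$. For large $\gamma$ we thus have $\om\le m_1$ at the end of a down block. This persists until the next up block.
\end{enumerate}

Fix a dyadic rational $\theta\in(0,\frac12]$ with $\theta KR_2^2\le\frac12$. Starting from the constant function $\beta_0$, we construct $\beta_k$, $\gamma_k$ and tolerances $\nu_k>0$ recursively. At stage $k\ge1$, choose a positive dyadic rational $\eps_k\le2^{-k-1}\theta$ with $4\bar\beta T\eps_k\le2^{-k}\nu_j$ for all $1\le j<k$. Divide $[0,T]$ into dyadic cells of length $h\le T/k$, so short that each earlier block is a union of cells. In every cell $[t_0,t_0+h]$ outside the earlier blocks, insert
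\[
\text{the up block }[t_0,t_0+\eps_kh]\quad\text{and the down block }[t_0+\theta h,t_0+(\theta+\eps_k)h].
\]
This defines $\beta_k$. Let $U_k$ be the union of the parts of these cells between the two new blocks, and $D_k$ the union of the parts after the new down block.

By (b) and (c) there is $\gamma_k\ge k+1$ such that, for $\gamma=\gamma_k$ and $\beta=\beta_k$, we have $\um\ge A$ on $U_k$ and $\om\le m_1$ on $D_k$. At fixed $\gamma$, the solutions of Eq.~\eqref{eq:ode} depend continuously on $\beta\in L^1$ in the uniform norm. So there is $\nu_k>0$ such that
\begin{equation}\label{eq:UD}
\um\ge A/2\ \text{ on }U_k,\qquad\om\le2m_1\ \text{ on }D_k
\end{equation}
whenever $\gamma=\gamma_k$, $|\beta|\le\bar\beta$ and $\|\beta-\beta_k\|_{L^1}\le\nu_k$. This completes the recursion. Since $\|\beta_k-\beta_{k-1}\|_{L^1}\le4\bar\beta T\eps_k$, the limit $\beta=\lim\beta_k$ exists and satisfies Eq.~\eqref{eq:UD} for every $k$.

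\emph{Step 4: the limit.} The set $N$ of times belonging to no block has measure at least $T-2T\sum\eps_k\ge T/2$. The indicator of the cells used at stage $k$ tends to $\one_N$ in $L^1$, and the cell length tends to zero. Hence $\one_{U_k}\rightharpoonup\theta\one_N$ and $\one_{D_k}\rightharpoonup(1-\theta)\one_N$.

By Eqs.~\eqref{eq:trap} and \eqref{eq:UD}, the pressure $p_{\gamma_k}$ is supported in $\overline B_{R_2}$ and bounded by $KR_2^2$. It is at least $3$ on $\mathcal B\times U_k$, and at most $\frac12$ for $t\in D_k$. Any weak limits $p_\infty$ of $p_{\gamma_k}$ and $g$ of $G(p_{\gamma_k})$ therefore satisfy, on $\mathcal B\times N$,
\[
3\theta\le p_\infty\le\theta KR_2^2+\tfrac12\le1,\qquad g\ge\theta G(3)>0=G(p_\infty).
\]
Adding $\lambda$ to both $g$ and $G$ preserves the discrepancy, and Lemma~\ref{lem:relax} applies.
\end{proof}

\section{Generic Convergence for Regular Drifts}\label{sec:gen}
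We combine the time dilation of B\'enilan and Crandall \cite{BC} with a comparison over shrinking balls, a device familiar from viscosity solutions, \emph{cf.}~\cite{KPW}. The countable exceptional set arises as it does for fattening of level sets in mean curvature flow \cite{ES}.

\begin{lemma}[One-sided estimate in time]\label{lem:dil}
In the setting of Theorem~\ref{thm:gen}, let $\lambda<\mu$. There is $\delta>0$, independent of $\gamma$, such that for every $\sigma\in[1-\delta,1]$,
\begin{equation}\label{eq:dil}
\sigma\,\p^\lambda(x,\sigma t)\le\p^\mu(x,t)\quad\text{a.e. in }Q_T .
\end{equation}
\end{lemma}
\begin{proof}
Pressures and supports are uniformly bounded. We may therefore cut off $v$, work on a fixed torus, and assume that $G$ is constant for large arguments. There are then $L>0$ and a modulus of continuity $\omega$ such that, for $\frac12\le\sigma\le1$ and $s\ge0$,
\begin{align*}
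|\sigma G(s/\sigma)-G(s)|+|\sigma(\dv v)(y,\sigma t)-(\dv v)(x,t)|&\le\omega(|x-y|+1-\sigma),\\
|\sigma v(y,\sigma t)-v(x,t)|&\le L|x-y|+\omega(1-\sigma).
\end{align*}
These bounds can be taken uniform under mollification, which also preserves Eq.~\eqref{eq:nest}. By Lemma~\ref{lem:wp}(ii), it suffices to treat smooth positive solutions. Adding a larger constant to $\p^{0,\mu}$ than to $\p^{0,\lambda}$, we make Eq.~\eqref{eq:nest} strict.

Choose $0<r_0\le\mu-\lambda$ with $\omega(2r_0)<\mu-\lambda$, and put $r(t)=r_0e^{-(L+1)t}$. Choose $0<\delta\le\min(r_0,\frac12)$ with $\omega(\delta)\le r(T)$. The function $u(y,t)=\sigma\p^\lambda(y,\sigma t)$ solves Eq.~\eqref{eq:p} with drift $\sigma v(y,\sigma t)$ and growth rate $\sigma(G(\cdot/\sigma)+\lambda)$. Consider
\[
\Psi(x,z,t)=u(x+r(t)z,t)-\p^\mu(x,t),\qquad|z|\le1,
\]
which is negative at $t=0$. Suppose that its maximum first reaches zero at $(x,z,t)$, and set $y=x+r(t)z$. Maximality in $x$ gives
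\[
u(y,t)=\p^\mu(x,t)=:s>0,\qquad\nabla u(y,t)=\nabla\p^\mu(x,t)=:b,\qquad\Delta u(y,t)\le\Delta\p^\mu(x,t).
\]
Maximality in $z$ gives $b\cdot z=|b|$. Subtracting the two equations, we find
\[
0\le\partial_t\Psi\le\gamma s\big(\lambda-\mu+\omega(2r_0)\big)+|b|\big(r'+Lr+\omega(\delta)\big)<0,
\]
a contradiction. Taking $z=0$ proves Eq.~\eqref{eq:dil}. If $v=0$, the same argument works with $r\equiv0$, and it uses Eq.~\eqref{eq:nest} only for $z=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
The functions $\lambda\mapsto\iint\p^\lambda$ are non-decreasing and uniformly bounded. By Helly's theorem, along a subsequence they converge pointwise to a non-decreasing function $m$. We may also assume that $\p^\lambda$ has a weak-$*$ limit $\bar p^\lambda$ for every rational $\lambda$. All but countably many $\mu\in(0,1]$ are continuity points of $m$. Fix such a $\mu$, and a rational $\lambda<\mu$. Define
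\[
\mathcal A_\eps f(x,t)=\frac1\eps\int_{1-\eps}^1\sigma f(x,\sigma t)\,d\sigma=\frac1{\eps t^2}\int_{(1-\eps)t}^tsf(x,s)\,ds .
\]
For small $\eps$, Lemma~\ref{lem:dil} gives $\p^\mu\ge\mathcal A_\eps\p^\lambda$. The functions $\mathcal A_\eps\p^\lambda$ are uniformly bounded with common bounded support, and by Lemma~\ref{lem:bounds} they are bounded in $H^1_\loc(Q_T)$. They therefore converge to $\mathcal A_\eps\bar p^\lambda$ in $L^1(Q_T)$. Hence
\[
\limsup_{\gamma\to\infty}\|(\bar p^\lambda-\p^\mu)_+\|_{L^1}\le\|\bar p^\lambda-\mathcal A_\eps\bar p^\lambda\|_{L^1},
\]
and the right-hand side tends to zero with $\eps$. Using $|f|=f+2(-f)_+$, we obtain
\[
\lim_{\gamma\to\infty}\|\p^\mu-\bar p^\lambda\|_{L^1}=m(\mu)-m(\lambda).
\]
Letting $\lambda\uparrow\mu$ shows that $\p^\mu$ is a Cauchy sequence in $L^1(Q_T)$. As it is uniformly bounded, it converges in $L^2$, and $G(\p^\mu)$ converges to $G$ of the limit. Lemma~\ref{lem:relax} gives Eqs.~\eqref{eq:lim} and \eqref{eq:cr}. Finally, $\mathcal D_\gamma\to0$ in $L^1$ for large $k$, so Lemma~\ref{lem:defect} gives strong convergence of the gradients.
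\end{proof}

\begin{remark}
Suppose that $v=0$ and that $G(s)/s$ is non-increasing, as for the monostable rate $G(s)=s(1-s)$ of \cite{KM}. Then $\sigma G(s/\sigma)\le G(s)$ for $0<\sigma\le1$, and Lemma~\ref{lem:wp}(ii) gives Eq.~\eqref{eq:dil} with $\lambda=\mu=0$. The proof above then yields strong compactness of the pressure for the unperturbed problem.
\end{remark}

\end{document}
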